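\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\kk}{\Bbbk}

\begin{document}
\title[Face numbers and Betti numbers of flag and colored complexes]
{Kruskal--Katona type theorems for the face numbers and Betti numbers of flag and colored complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the pairs consisting of the $f$-vector and the Betti numbers of an $r$-colorable complex, and show that exactly the same pairs arise from the complexes whose graph has no clique of size $r+1$. In particular, every flag complex has the same $f$-vector and the same Betti numbers as some balanced complex.
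\end{abstract}

\section*{Introduction}
The classification of the $f$-vectors of flag complexes is one of the central problems on face numbers (\cite{HHMTZ} and \cite{Zheng}). For the clique complexes of chordal graphs it was solved by Herzog, Hibi, Murai, Trung and Zheng \cite{HHMTZ}. Those complexes have no homology in positive degrees. A general flag complex can have homology in many degrees, and one wants to know how the homology and the face numbers constrain each other.

The Kruskal--Katona theorem has been refined in two directions. Bj\"orner and Kalai (\cite{BK} and \cite{BK2}) took homology into account and characterized the pairs $(f,\beta)$ of face numbers and Betti numbers of arbitrary simplicial complexes. Frankl, F\"uredi and Kalai \cite{FFK} took colorings into account and characterized the $f$-vectors of $r$-colorable complexes. Frohmader \cite{Fr} then proved the conjecture of Kalai and Eckhoff \cite{E} that a flag complex has the $f$-vector of a balanced complex. (A flag complex is the clique complex of a graph. A complex of dimension $d-1$ is balanced if its graph is $d$-colorable.) The work closest to ours is that of Chong and Nevo \cite{CN}, who combined the two directions in the top degree. They bounded the top Betti number of a balanced complex in terms of its face numbers, and showed that in Frohmader's theorem the balanced complex can be chosen with a top Betti number at least that of the flag complex.

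In this paper we combine the two directions in all degrees. We determine the pairs $(f,\beta)$ of $r$-colorable complexes, and prove that nothing new appears if colorability is weakened to the absence of cliques of size $r+1$ (Theorem \ref{main}). It follows that a flag complex can be replaced by a balanced complex without changing any face number or any Betti number (Theorem \ref{flag}). These statements contain the theorems of Bj\"orner--Kalai, Frankl--F\"uredi--Kalai, Frohmader and Chong--Nevo just mentioned, and the proofs, which are given in Section 2, use none of them. In Section 3 we derive sharp bounds for Betti numbers and for face numbers. For flag complexes themselves our conditions are necessary but not sufficient, so the classification problem is not solved here.

Splitting a complex along the non-neighbors of a vertex with a largest link is Frohmader's idea, and it is also used in \cite{CN}. Compression with respect to one color at a time goes back to \cite{CL} and \cite{FFK}. The complexes which realize the pairs $(f,\beta)$ are colored analogues of those in \cite{BK}.

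\section{Kruskal--Katona type theorems with homology}
Fix a field $\kk$ and write $[n]=\{1,\ldots,n\}$. Let $\Delta$ be a simplicial complex of dimension $d-1\geq 0$. Its $f$-vector is $f(\Delta)=(f_0,\ldots,f_{d-1})$, where $f_i$ counts the faces with $i+1$ vertices. Its Betti vector is $\beta(\Delta)=(\beta_0,\ldots,\beta_{d-1})$, where $\beta_i=\dim_\kk\widetilde H_i(\Delta;\kk)$. A graph is {\em $K_{r+1}$-free} if it has no $r+1$ pairwise adjacent vertices. We call $\Delta$ {\em $K_{r+1}$-free}, or {\em $r$-colorable}, if its graph has the property in question. Every $r$-colorable complex is $K_{r+1}$-free, and so is every flag complex of dimension less than $r$.

Let $r\geq1$. The {\em color} of a positive integer $a$ is the element of $[r]$ congruent to $a$ modulo $r$. For $0\leq k\leq r$ let $\PP^r_k$ be the family of $k$-sets of positive integers whose elements have distinct colors. We order $\PP_k^r$ reverse lexicographically: $F<G$ if the largest element of the symmetric difference of $F$ and $G$ lies in $G$. Let $L^r_k(m)$ consist of the first $m$ members of $\PP_k^r$.

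For $k\geq 1$, the {\em shadow} of a family of $k$-sets consists of the $(k-1)$-subsets of its members. Let $\sigma^r_k(m)$ be the cardinality of the shadow of $L^r_k(m)$. This is the function which appears in the Frankl--F\"uredi--Kalai theorem. We set $\zeta_0^r(m)=m$ for $m\in\{0,1\}$ and, for $1\leq k\leq r$,
\begin{equation}\label{zeta}
\zeta^r_k(m)=m-\zeta^r_{k-1}(\sigma^r_k(m))
=m-\sigma_k^r(m)+\sigma_{k-1}^r(\sigma_k^r(m))-\cdots .
\end{equation}
We will see that $\zeta_k^r$ is nondecreasing and unbounded for $k\geq 1$. Hence for $z\geq0$ we may define
\[
\delta^r_k(z)=\min\{\,b\geq 0:\zeta^r_k(z+b)\geq z\,\}.
\]
A closed formula for $\zeta_k^r$ is given in Remark \ref{formula}.

Finally, to sequences $f=(f_0,\ldots,f_{d-1})$ and $\beta=(\beta_0,\ldots,\beta_{d-1})$ we attach, as in \cite{BK}, the numbers
\[
\chi_i=\sum_{j=i+1}^{d-1}(-1)^{j-i-1}(f_j-\beta_j),\qquad -1\leq i\leq d-1.
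\]
Thus $\chi_{d-1}=0$ and $f_i=\chi_{i-1}+\chi_i+\beta_i$.

\begin{Theorem}\label{main}
Let $1\leq d\leq r$. For a sequence $f=(f_0,\ldots,f_{d-1})$ of positive integers and a sequence $\beta=(\beta_0,\ldots,\beta_{d-1})$ of nonnegative integers, the following are equivalent:

(i) there is a $K_{r+1}$-free complex $\Delta$ with $f(\Delta)=f$ and $\beta(\Delta)=\beta$;

(ii) there is an $r$-colorable complex $\Gamma$, homotopy equivalent to a wedge of spheres, with $f(\Gamma)=f$ and $\beta(\Gamma)=\beta$;

(iii) $\chi_{-1}=1$, and $\chi_i+\beta_i\leq\zeta^r_{i+1}(f_i)$ for $0\leq i\leq d-1$;

(iv) $\chi_{-1}=1$, and $\chi_i\geq 0$ and $\chi_{i-1}\geq\delta^r_{i+1}(\chi_i+\beta_i)$ for $0\leq i\leq d-1$.
\end{Theorem}

Here a point counts as the empty wedge of spheres.

\begin{Theorem}\label{flag}
For every flag complex $\Delta$ there is a balanced complex $\Gamma$ with
\[
f(\Gamma)=f(\Delta)\qquad\text{and}\qquad\beta(\Gamma)=\beta(\Delta).
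\]
In particular, if $\dim\Delta=d-1$, then $f(\Delta)$ and $\beta(\Delta)$ satisfy conditions (iii) and (iv) of Theorem \ref{main} with $r=d$.
\end{Theorem}

Both theorems will be deduced in Section 2 from Lemmata \ref{revlex}, \ref{split} and \ref{rank}.

\section{Cycles supported on cliques}
We work in the exterior algebra over $\kk$ on generators $e_a$ indexed by the vertices, and write $e_F$ for the product of the $e_a$, $a\in F$, in increasing order. The boundary operator $\partial$ is the antiderivation with $\partial e_a=1$. For a finite family $\A$ of $k$-sets let $\kk\A$ be the span of the $e_F$ with $F\in\A$, and put
\[
Z(\A)=\kk\A\cap\ker\partial,\qquad z(\A)=\dim Z(\A),\qquad b(\A)=\dim\partial(\kk\A).
\]
Thus $z(\A)+b(\A)=|\A|$. These numbers do not depend on the labeling of the vertices.

The {\em index} of $F\in\PP_k^r$ is the least $i\in[r]$ such that $F$ has no element of color $i$ larger than $r$. It exists unless $k=r$ and all elements of $F$ are larger than $r$. We call $F$ {\em negative} if its index exists and is an element of $F$, and {\em positive} otherwise. (The words are borrowed from persistent homology \cite{ELZ}.) Let
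\[
N^k_1<N^k_2<\cdots\qquad\text{and}\qquad P^k_1<P^k_2<\cdots
\]
be the negative and the positive members of $\PP_k^r$. The empty set is positive. For $1\leq k\leq r$ the first member $[k]$ is negative, and there are infinitely many positive members, because a set with all elements larger than $r$ is positive. For $F\neq\emptyset$ put $F'=F\setminus\{\min F\}$. It is the largest member of the shadow of $\{F\}$.

\begin{Lemma}\label{revlex}
Let $1\leq k\leq r$.

(a) The map $F\mapsto F'$ is a bijection from the negative $k$-sets to the positive $(k-1)$-sets, and $(N^k_j)'=P^{k-1}_j$ for all $j$.

(b) If $G\in\PP_k^r$ is positive, then $G'=P_j^{k-1}$ for some $j$ with $N^k_j<G$.

(c) The boundaries of the negative $k$-sets are linearly independent. The boundary of a positive $k$-set is a linear combination of the boundaries of the negative sets preceding it.

(d) If $L^r_k(m)$ has $j\geq1$ negative members, then its shadow consists of all $X\in\PP_{k-1}^r$ with $X\leq P^{k-1}_j$.

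(e) The family $L_k^r(m)$ has $\zeta_k^r(m)$ positive members, and $z(L_k^r(m))=\zeta_k^r(m)$.
\end{Lemma}

\begin{proof}
(a) Let $F$ be negative with index $i$. Its elements of colors $1,\ldots,i-1$ are larger than $r$, so $\min F=i$. Then $F'$ has index $i$ and is positive. Conversely, a positive $(k-1)$-set $G$ has an index $i$, since $k-1<r$. The color $i$ does not occur in $G$, and $G\cup\{i\}$ is negative with index $i$. This gives the bijection. It preserves the order because $E<F$ implies $E'\leq F'$.

(b) Let $a=\min G$ have color $c$. If $G$ has an index $i<c$, then $G'$ has index $i$. Otherwise $G'$ has index $c$. In both cases the index $i'$ of $G'$ is a color which does not occur in $G'$, and $i'\leq c\leq a$. So $G'=P_j^{k-1}$ for some $j$, and $N^k_j=G'\cup\{i'\}\leq G$. The inequality is strict since $G$ is positive.

(c) By (a), the boundary of $N_j^k$ is $e_{P_j^{k-1}}$ plus a combination of smaller sets. This proves the independence. Let $G$ be positive with $G'=P_j^{k-1}$. Then $\partial e_G$ involves only sets $X\leq P_j^{k-1}$. Subtracting multiples of the boundaries of $N_j^k,\ldots,N_1^k$ in turn, we reach a cycle which involves only negative $(k-1)$-sets. It is zero, by the independence in size $k-1$. (For $k=1$ there is no negative $(k-1)$-set.) By (b), the sets $N_1^k,\ldots,N_j^k$ precede $G$.

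(d) Put $P=P_j^{k-1}$. By (a) and (b) we have $F'\leq P$ for all $F\in L_k^r(m)$, so no member of the shadow exceeds $P$. By (a) the shadow contains the positive sets up to $P$.

Let $X<P$ be negative with index $i$, and let $a>i$ be the least color which does not occur in $X$. Then $Y=X\cup\{a\}$ is negative and $Y'=(X\setminus\{i\})\cup\{a\}$. By (a) it suffices to show that $Y'\leq P$. Let $t\in P$ be the largest element of the symmetric difference of $P$ and $X$. If $t>a$, then $Y'<P$. Suppose that $t\leq a$. If some $s\in P\setminus X$ were smaller than $a$, then $X$ would have an element of color $s$ larger than $r$. That element would lie in $P$ together with $s$, which is impossible. Hence $P=(X\setminus\{x\})\cup\{a\}$ for some $x<a$. If $x\neq i$, then $x>i$ and $P$ is negative. So $x=i$ and $P=Y'$.

(e) Let $m\geq1$, and let $j$ be as in (d). The shadow of $L_k^r(m)$ is $L_{k-1}^r(\sigma_k^r(m))$ and has $j$ positive members, while $L_k^r(m)$ has $m-j$. So the number of positive members obeys the recursion (\ref{zeta}). By (c) it equals $z(L_k^r(m))$.
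\end{proof}

By (e), the function $\zeta_k^r$ is nondecreasing and unbounded. For $z\geq1$, the number $\delta_k^r(z)$ counts the negative sets preceding $P^k_z$.

\begin{Lemma}\label{split}
Let $\A$ be a finite family of $k$-sets, $k\geq 1$. Let $u,y_1,\ldots,y_p$ be distinct vertices such that no member of $\A$ contains both $u$ and some $y_j$. Let $\B$ consist of the members of $\A$ which contain none of these vertices, and put
\begin{align*}
\LL_0&=\{F\setminus\{u\}: u\in F\in\A\},\\
\LL_j&=\{F\setminus\{y_j\}: y_j\in F\in\A,\ y_1,\ldots,y_{j-1}\notin F\},\qquad 1\leq j\leq p.
\end{align*}

(a) One has
\begin{equation}\label{pivot}
z(\A)\leq\min\{|\B|,\ z(\B)+z(\LL_0)\}+\sum_{j=1}^p z(\LL_j).
\end{equation}

(b) Let $2\leq k\leq r$. Suppose that $u,y_1,\ldots,y_p$ are not integers, that $\LL_j=L^{r-1}_{k-1}(s_j)$ with $s_j\leq s_0$ for $0\leq j\leq p$, and that $\B$ is an initial segment of $\PP_k^{r-1}$ (empty if $k=r$). Then (\ref{pivot}) is an equality.
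\end{Lemma}

\begin{proof}
(a) Let $\A_j$ consist of the members of $\A$ which avoid $y_1,\ldots,y_j$. Write a cycle in $\kk\A_{j-1}$ as $e_{y_j}\wedge c+c'$ with $c\in\kk\LL_j$ and $c'\in\kk\A_j$. Its boundary is $c+\partial c'-e_{y_j}\wedge\partial c$, so $\partial c=0$. Hence
\begin{equation}\label{step}
z(\A_{j-1})\leq z(\A_j)+z(\LL_j).
\end{equation}
An element of $\kk\A_p$ has the form $e_u\wedge c+c'$ with $c\in\kk\LL_0$ and $c'\in\kk\B$. It is a cycle exactly when $c=-\partial c'$. Therefore
\begin{equation}\label{star}
z(\A_p)=z(\B)+\dim\bigl(\partial(\kk\B)\cap Z(\LL_0)\bigr)
\leq z(\B)+\min\{b(\B),z(\LL_0)\}.
\end{equation}
Adding (\ref{step}) for $1\leq j\leq p$ to (\ref{star}) gives (\ref{pivot}).

(b) If $c\in Z(\LL_j)$, then $c\in Z(\LL_0)$, and $(e_{y_j}-e_u)\wedge c$ is a cycle in $\kk\A_{j-1}$. So (\ref{step}) is an equality. If $k=r$, then both sides of (\ref{star}) vanish. Let $k<r$, and apply Lemma \ref{revlex} with $r-1$ colors. The space $\partial(\kk\B)$ is spanned by the boundaries of the first $b(\B)$ negative $k$-sets. The boundaries of the first $z(\LL_0)$ negative $k$-sets are independent and lie in $\kk\LL_0$, so they span $Z(\LL_0)$. Thus one of the two spaces contains the other, and (\ref{star}) is an equality.
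\end{proof}

The next lemma is the heart of the paper. Its case $k=r$ is essentially due to Chong and Nevo \cite{CN}, who used colored algebraic shifting.

\begin{Lemma}\label{rank}
Let $1\leq k\leq r$, and let $\A$ be a family of $m$ cliques of size $k$ in a finite $K_{r+1}$-free graph. Then $z(\A)\leq\zeta_k^r(m)$.
\end{Lemma}

\begin{proof}
We may assume that $m\geq1$. If $k=1$, then both sides are $m-1$. Let $2\leq k\leq r$, and assume by induction that the lemma holds for $r-1$. We will use the following observation. For any color $c$, the increasing bijection from the integers of colors other than $c$ to all positive integers identifies the members of $\PP^r_\ell$ missing the color $c$ with $\PP_\ell^{r-1}$, and it preserves the order.

\smallskip
{\em Step 1: we may assume that $\A\subset\PP_k^r$.}
Choose a vertex $u$ lying in as many members of $\A$ as possible. Let $y_1,\ldots,y_p$ be the other vertices not adjacent to $u$, and define $\B$ and $\LL_j$ as in Lemma \ref{split}. Then $|\LL_j|\leq|\LL_0|$ for all $j$. Each of the families $\B,\LL_0,\ldots,\LL_p$ consists of cliques in the neighborhood of a single vertex, which is $K_r$-free. In particular $\B$ is empty if $k=r$.

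Replace each of these families by the initial segment of $\PP_k^{r-1}$ or $\PP_{k-1}^{r-1}$ of the same cardinality. By induction and Lemma \ref{revlex} (e), none of the numbers $z(\B)$, $z(\LL_j)$ decreases. Now form the family consisting of the new $\B$, of the cone with apex $u$ over the new $\LL_0$, and of the cones with apex $y_j$ over the new $\LL_j$, where the apices are taken to be distinct new symbols. It has $m$ members, and by the two parts of Lemma \ref{split} its cycle space has dimension at least $z(\A)$. Giving the color $r$ to the apices, we may regard it as a subfamily of $\PP_k^r$.

\smallskip
{\em Step 2: compression.}
Among the subfamilies of $\PP_k^r$ with $m$ members, choose $\A$ with $z(\A)$ as large as possible. Subject to this, let the sum of the positions of its members in $\PP_k^r$ be as small as possible. By Lemma \ref{revlex} (e) it suffices to prove that $\A=L_k^r(m)$. We first show:
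\begin{quote}
(C) If $F\in\A$ and $X<F$, and if $X$ and $F$ have a common element or miss a common color, then $X\in\A$.
\end{quote}
Fix a color $c$. Let $u$ be an integer of color $c$ lying in as many members of $\A$ as possible, and let $y_1,\ldots,y_p$ be the other integers of color $c$ which occur in members of $\A$. Replace $\B$ and each $\LL_j$ by the same number of first sets missing the color $c$. As in Step 1, this does not decrease $z(\A)$. If it changes $\A$, then it decreases the sum of the positions. So it leaves $\A$ unchanged for every $c$, and this is (C).

Suppose that $\A\neq L_k^r(m)$. Let $E$ be the first set not in $\A$, and $F$ the first member of $\A$ after $E$. By (C),
\begin{quote}
(D) if $E\leq X<F$, then $X\cap F=\emptyset$ and every color occurs in $X\cup F$.
\end{quote}
If $E$ were positive, then by Lemma \ref{revlex} (c) we could replace $F$ by $E$ without increasing $b(\A)$, against the choice of $\A$. So $E$ is negative. Let $i=\min E$ be its index. The colors $1,\ldots,i$ occur in $E$, whence $i\leq k$.

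Let $n+1=\max F$, and let $c$ be its color. By (D) the predecessor of $F$ does not contain $n+1$. Hence the sets preceding $F$ are exactly those contained in $[n]$, and
\[
F=\begin{cases}([k]\setminus\{c\})\cup\{n+1\}&\text{if } c\leq k,\\
[k-1]\cup\{n+1\}&\text{if } c>k.\end{cases}
\]
Since $i\notin F$, either $i=c\leq k$ or $i=k<c$.

\smallskip
{\em Step 3: the case $k<r$.}
Let $i=c\leq k$. The color $r$ does not occur in $F$, so it occurs in $E$. Hence $E$ misses a color $j\in[k]$, and $j>i$. The set $X=(E\setminus\{i\})\cup\{j\}$ satisfies $E<X<F$ and shares the element $j$ with $F$. This contradicts (D).

Let $i=k<c$. Then the colors of $E$ are $1,\ldots,k$. As $k\geq2$, the set $E$ has an element larger than $r$, so $c\leq n$. The set $X=(E\setminus\{k\})\cup\{c\}$ satisfies $E<X<F$, and both $X$ and $F$ miss the color $k$. This again contradicts (D).

\smallskip
{\em Step 4: the case $k=r$.}
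Now $i=c$ and $n\geq r$. Write $n+1=c+qr$ and $T=\{n-r+2,\ldots,n\}$. Let $j$ be the color of $n-r+2$. Then $j\neq c$, so $j\in F$.

We claim that $E=T\cup\{c\}$. The set
\[
X=(T\setminus\{n-r+2\})\cup\{j,\ n-r+1\}
\]
belongs to $\PP_r^r$, precedes $F$ and meets $F$. By (D) we have $X<E$. Since $E\subset[n]$, it follows that $E$ contains $T\setminus\{n-r+2\}$ and at least one of $n-r+1$ and $n-r+2$. If $n-r+1\in E$, then this element has color $c$, so it equals $\min E$ and $E=\{n-r+1,\ldots,n\}$. In either case $T\subset E$, as claimed.

The sets $E_\ell=T\cup\{c+(\ell-1)r\}$, $1\leq\ell\leq q$, are consecutive in $\PP_r^r$, and $E=E_1\leq E_q<F$. So none of them lies in $\A$. Since $T\cap F=\emptyset$, all elements of $T$ are larger than $r$. Hence $E_2,\ldots,E_q$ are positive.

Put $R=F\setminus\{j\}$, and let $\D$ consist of the members of $\A$ which contain $R$. They have the form $R\cup\{g\}$ with $g$ of color $j$, and $F\in\D$. The set $R\cup\{n-r+2\}$ is larger than $E$ and meets $E$, so by (C) it is not in $\A$. By (C) again, $R\cup\{g\}\notin\A$ for all larger $g$. Thus every $g$ that occurs satisfies $g\leq n-2r+2\leq qr$, and $t=|\D|$ satisfies $1\leq t\leq q$.

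Consider $\A^*=(\A\setminus\D)\cup\{E_1,\ldots,E_t\}$. Removing $\D$ lowers $b$ by at least one, because $e_R$ occurs in $\partial e_F$ and in the boundary of no remaining set. Adding $E_1$ raises $b$ by at most one. Adding $E_2,\ldots,E_t$ in this order does not raise it, by Lemma \ref{revlex} (c), because each of them is positive and all its predecessors are present. So $|\A^*|=m$ and $z(\A^*)\geq z(\A)$, while the sum of the positions has decreased. This final contradiction proves that $\A=L_k^r(m)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{flag}]
((ii) $\Rightarrow$ (i)) An $r$-colorable complex is $K_{r+1}$-free.

((i) $\Rightarrow$ (iii)) Let $\Delta_i$ be the family of $i$-dimensional faces of $\Delta$. Then $f_i=z(\Delta_i)+b(\Delta_i)$ and $\beta_i=z(\Delta_i)-b(\Delta_{i+1})$. Descending induction on $i$ gives
\begin{equation}\label{chi}
b(\Delta_i)=\chi_{i-1},\qquad z(\Delta_i)=\chi_i+\beta_i .
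\end{equation}
Thus $\chi_{-1}=b(\Delta_0)=1$. The inequalities follow from Lemma \ref{rank}, since faces are cliques of the graph of $\Delta$.

((iii) $\Rightarrow$ (iv)) We have $\chi_{d-1}=0$, and $\chi_{i-1}\geq f_i-\zeta^r_{i+1}(f_i)\geq0$ for $0\leq i\leq d-1$. As $f_i=(\chi_i+\beta_i)+\chi_{i-1}$, the remaining inequalities follow from the definition of $\delta_{i+1}^r$.

((iv) $\Rightarrow$ (ii)) Put $p_0=1$ and $n_{d+1}=0$. For $1\leq k\leq d$ put
\[
p_k=\chi_{k-1}+\beta_{k-1},\qquad n_k=\chi_{k-2}.
\]
Then $n_k\leq p_{k-1}$ and $p_k+n_k=f_{k-1}$. Let $\Gamma$ consist of the empty set and of the sets
\[
P^k_1,\ldots,P^k_{p_k},\qquad N^k_1,\ldots,N^k_{n_k}\qquad(1\leq k\leq d).
\]
The inequality $n_k\geq\delta_k^r(p_k)$ says that every set preceding a positive member of $\Gamma$ belongs to $\Gamma$. By Lemma \ref{revlex} (a) and (b), it follows that
\begin{equation}\label{closed}
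\text{if $F\in\Gamma$ has $k\geq1$ elements, then $F'=P_j^{k-1}$ with $j\leq n_k$.}
\end{equation}
Since $n_k\leq p_{k-1}$, the set $F'$ is a positive member of $\Gamma$. The other $(k-1)$-subsets of $F$ precede $F'$, so they lie in $\Gamma$ as well. Hence $\Gamma$ is an $r$-colorable simplicial complex on $[f_0]$ with $f(\Gamma)=f$.

By (\ref{closed}), the faces $P_j^k$ with $n_{k+1}<j\leq p_k$ are facets of $\Gamma$. There are $\beta_{k-1}$ of them for each $1\leq k\leq d$. Let $\Gamma_0$ be the complex obtained by removing all these facets. Its faces fall into the pairs $P_j^{k-1}\subset N_j^k$ with $j\leq n_k$. Remove the pairs with $k\geq2$ in order of decreasing $k$ and, for fixed $k$, of decreasing $j$. Each removal is an elementary collapse, because $P_j^{k-1}$ is not contained in $N_{j'}^k$ for $j'<j$. What remains is the vertex $N_1^1=\{1\}$. So $\Gamma_0$ is contractible, and $\Gamma\simeq\Gamma/\Gamma_0$ is a wedge of spheres, $\beta_i$ of them of dimension $i$. This proves Theorem \ref{main}.

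A flag complex of dimension $d-1$ is $K_{d+1}$-free, and a $d$-colorable complex of dimension $d-1$ is balanced. So Theorem \ref{flag} follows by taking $r=d$.
\end{proof}

\begin{Remark}\label{formula}
Let $\binom{n}{k}_r$ be the number of members of $\PP_k^r$ contained in $[n]$, that is, the number of $k$-cliques of the Tur\'an graph. Write
\[
m=\binom{a_k}{k}_{r}+\binom{a_{k-1}}{k-1}_{r-1}+\cdots+\binom{a_{k-s}}{k-s}_{r-s}
\]
for the $(k,r)$-canonical representation of $m\geq 1$, in which each term is chosen greedily. The $i$-th iterated shadow of $L_k^r(m)$ is counted by lowering each of $k,\ldots,k-s$ by $i$ in this expression (\cite{FFK}; see also \cite[Section 2]{CN}). Hence
\[
\zeta_k^r(m)=\sum_{j=0}^s\sum_{i=0}^{k-j}(-1)^i\binom{a_{k-j}}{k-j-i}_{r-j}.
\]
For large $r$ the inner sum is the binomial coefficient $\binom{a_{k-j}-1}{k-j}$, and Theorem \ref{main} becomes the theorem of Bj\"orner and Kalai. For $k=r$ the inner sum is $\binom{a_{k-j}-(k-j)}{k-j}_{k-j}$, which gives the bound of Chong and Nevo.
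\end{Remark}

\begin{Remark}
Theorem \ref{flag} excludes pairs which the earlier theorems allow. Start with the $2$-skeleton of a $4$-simplex, add one tetrahedron, and join a new vertex to three old ones by edges. This complex has $f=(6,13,10,1)$ and $\beta=(0,2,3,0)$. So the pair satisfies the Bj\"orner--Kalai conditions, and its top Betti number vanishes. Moreover, $f$ is the $f$-vector of the balanced complex whose $i$-dimensional faces are the members of $L^4_{i+1}(f_i)$. However,
\[
\chi_2+\beta_2=4>3=10-12+6-1=\zeta_3^4(10).
\]
Thus no flag complex and no balanced complex has these face numbers and Betti numbers.
\end{Remark}

\section{Extremal Betti numbers and face numbers}
As in \cite{BK}, an $f$-vector admits a unique largest Betti vector, and a Betti vector admits a unique smallest $f$-vector.

\begin{Theorem}\label{extremal}
Let $1\leq d\leq r$.

(a) Let $\Delta$ be a $K_{r+1}$-free complex with $f(\Delta)=(f_0,\ldots,f_{d-1})$. Then the empty set and the families $L^r_{i+1}(f_i)$ form a simplicial complex $\Lambda$, and
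\[
\beta_i(\Delta)\leq\beta_i(\Lambda)=\zeta^r_{i+1}(f_i)+\zeta^r_{i+2}(f_{i+1})-f_{i+1}
\]
for all $i$, where the last two terms are omitted for $i=d-1$.

(b) Let $\beta_0,\ldots,\beta_{d-1}$ be nonnegative integers with $\beta_{d-1}>0$. Put $c_{d-1}=0$ and $c_{i-1}=\delta_{i+1}^r(c_i+\beta_i)$ for $i=d-1,\ldots,0$. If a $K_{r+1}$-free complex $\Delta$ has $\beta_i(\Delta)\geq\beta_i$ for $0\leq i\leq d-1$, then
\[
f_i(\Delta)\geq c_{i-1}+c_i+\beta_i,\qquad 0\leq i\leq d-1.
\]
A single $r$-colorable complex with Betti vector $(\beta_0,\ldots,\beta_{d-1})$ attains all these bounds.
\end{Theorem}

\begin{proof}
(a) Let $\Gamma$ be the complex constructed from $f(\Delta)$ and $\beta(\Delta)$ in the proof of Theorem \ref{main}, and let $1\leq i\leq d-1$. The family $L_{i+1}^r(f_i)$ has $j=f_i-\zeta_{i+1}^r(f_i)\leq\chi_{i-1}$ negative members. By Lemma \ref{revlex} (d), its shadow is the initial segment ending with $P^i_j$. This segment is contained in $\Gamma$, so it has at most $f_{i-1}$ members. Hence $\Lambda$ is a complex. In the notation of (\ref{chi}),
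\[
\beta_i(\Delta)=z(\Delta_i)+z(\Delta_{i+1})-f_{i+1},
\]
and the same formula holds for $\Lambda$. Now apply Lemma \ref{rank} and Lemma \ref{revlex} (e).

(b) Let $\chi_i$ be the numbers attached to $\Delta$. We have $\chi_{d-1}\geq0=c_{d-1}$. Since the functions $\delta_k^r$ are nondecreasing, condition (iv) gives $\chi_i\geq c_i$ by descending induction. The bounds follow. As $\delta_k^r(z)\geq1$ and $\delta_1^r(z)=1$ for $z\geq1$, the numbers $c_{d-2},\ldots,c_{-1}$ are positive and $c_{-1}=1$. So the sequence $f_i=c_{i-1}+c_i+\beta_i$ satisfies (iv), and Theorem \ref{main} provides the required complex.
\end{proof}

The first assertion of (a) is the theorem of Frankl, F\"uredi and Kalai together with that of Frohmader. We next fix only the number of vertices. Let $n=qr$ with $q\geq2$, and put
\[
w_k=\sum_{i=0}^k(-1)^{k-i}\binom{r}{i}q^i,\qquad 0\leq k\leq r.
\]
The members of $\PP_k^r$ contained in $[n]$ form an initial segment $\mathcal T_k$ of cardinality $\binom rk q^k$, whose shadow is $\mathcal T_{k-1}$. By Lemma \ref{revlex} (e), we have $z(\mathcal T_k)=w_k>0$ and $b(\mathcal T_k)=w_{k-1}$ for $k\geq1$. A standard averaging argument gives

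\begin{Lemma}\label{density}
If $1\leq k\leq r$ and $\A\subset\mathcal T_k$, then $b(\A)/w_{k-1}\geq z(\A)/w_k$.
\end{Lemma}

\begin{proof}
Choose $\B\subset\mathcal T_k$ with $w_{k-1}$ members and linearly independent boundaries. The permutations of $[n]$ which map color classes to color classes act transitively on $\mathcal T_k$. So one of them, say $\pi$, satisfies $|\pi(\B)\cap\A|\geq|\A|\,|\B|/|\mathcal T_k|$. The members of $\pi(\B)\cap\A$ have independent boundaries. Thus
\[
b(\A)\geq\frac{(z(\A)+b(\A))\,w_{k-1}}{w_k+w_{k-1}},
\]
which is the assertion.
\end{proof}

\begin{Theorem}\label{LYM}
If $\Delta$ is a $K_{r+1}$-free complex with $qr$ vertices, $q\geq2$, then
\[
\sum_{i=0}^{r-1}\frac{\beta_i(\Delta)}{w_{i+1}}\leq1 .
\]
The largest possible sum of the reduced Betti numbers of such a complex is $\max\{w_1,\ldots,w_r\}$.
\end{Theorem}

\begin{proof}
Replace $\Delta$ by the complex $\Gamma$ from the proof of Theorem \ref{main}, so that $\Gamma_i\subset\mathcal T_{i+1}$ for all $i$. Put $x_i=z(\Gamma_i)/w_{i+1}$ for $0\leq i\leq r-1$, and $x_r=0$. By Lemma \ref{density},
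\[
\frac{\beta_i}{w_{i+1}}=\frac{z(\Gamma_i)-b(\Gamma_{i+1})}{w_{i+1}}\leq x_i-x_{i+1}.
\]
Summing over $i$ gives the inequality, since $x_0=1$. The complex with facets $\mathcal T_k$ has $\beta_{k-1}=w_k$, so the resulting bound on the sum is attained.
\end{proof}

The converse of Theorem \ref{flag} is false. For instance, removing one triangle from the boundary of the octahedron gives a balanced complex with $f$-vector $(6,12,7)$. By Tur\'an's theorem, the only $K_4$-free graph with $6$ vertices and $12$ edges is the graph of the octahedron, and it has $8$ triangles. On the other hand, the clique complexes of the Tur\'an graphs are flag complexes for which all the inequalities of Theorem \ref{main} (iii) are equalities.

\end{document}
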